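\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Xc}{\mathcal X}
\newcommand{\NI}{\mathrm{NI}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Hypothesis selection with the optimal approximation factor\\ under local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $k$ candidate densities and $\alpha$-locally private views of $n$ observations, we want an estimator whose $L_1$ error is at most $A$ times that of the best candidate, plus a small remainder. Without privacy, the best possible factor $A$ is $2$, or $3$ if the estimator must be a candidate. Under local privacy, the optimal remainder was known to be attainable with factor $9$. We construct a sequentially interactive mechanism that attains the factors $2$ and $3$ with remainder of order $\sqrt{k\log(1/\gamma)/(n\alpha^2)}$ at confidence $1-\gamma$. No larger factor allows a remainder of smaller order. We also prove that interaction is necessary. Without it, every factor below $3$ requires a sample size at least cubic in $k$. The factor $2+\varepsilon$ requires a power of $k$ of order $1/\varepsilon$, which we determine up to a factor $\sqrt{\log(1/\varepsilon)}$, and no polynomial sample size suffices for the factor $2$.
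\end{abstract}

\section{Introduction}

Statisticians often have to choose between models for data that they are not allowed to see. Local differential privacy formalises this situation: each individual randomises her own observation, and only the result is published. A privacy mechanism is non-interactive if the randomisations are fixed in advance. It is sequentially interactive if each of them may depend on what earlier individuals have published.

This paper concerns hypothesis selection in this model. We are given densities $f_1,\dots,f_k$, while the data come from an arbitrary unknown density $f$. We look for an estimator $\hat f$ such that
\begin{equation}\label{eq:oracle}
\|\hat f-f\|_1\le A\min_j\|f_j-f\|_1+\tau
\end{equation}
in expectation or with high probability. The estimator is called proper if it is always one of the $f_j$. The remainder $\tau$ decreases as data accumulate, but the first term does not, so the approximation factor $A$ sets the long-run cost of misspecification. We determine the best factor that can be combined with the optimal locally private sample size, and we show that it cannot be reached efficiently without interaction.

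\subsection*{Contributions}

Our main result settles the sequentially interactive problem for $\alpha\le1$. With
$$
n\asymp \frac{k\log(1/\gamma)}{\alpha^2\tau^2}
$$
individuals, \eqref{eq:oracle} holds with probability $1-\gamma$ for $A=2$, and for $A=3$ with a proper estimator (Theorem~\ref{th:intup}). This sample size is necessary whatever the factor (Theorem~\ref{th:intlow}). The factors $2$ and $3$ cannot be lowered even without privacy \cite{CDSS,BKM}.

Non-interactive mechanisms behave very differently. Comparing all pairs of candidates gives the factor $3$ with about $k^2$ individuals. We prove that any smaller factor requires order $k^3$ individuals, and that the factor $2+\varepsilon$ requires $k^{c/(\varepsilon\sqrt{\log(1/\varepsilon)})}$ (Theorem~\ref{th:nilow}). Conversely, $k^{C/\varepsilon}$ individuals suffice (Theorem~\ref{th:niup}).

We do not close the gap of $\sqrt{\log(1/\varepsilon)}$ between these two exponents. We also do not optimise the running time or the number of rounds. Our mechanism uses $O(\log k/(\alpha\tau)^2)$ rounds, which is more than the $O(\log\log k)$ rounds known for the factor $9$.

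\subsection*{Related work}

Without privacy, the minimum distance estimator attains the factor $3$ \cite{Yat,DL}. Chan et al.\ \cite{CDSS} showed that no factor below $2$ is possible with a sample size independent of the sample space. Bousquet, Kane and Moran \cite{BKM} showed the same for proper estimators and factors below $3$, for guarantees that hold with high probability. They also attained the factor $2$, through the convex geometry of the vectors $(\|g-f_j\|_1)_j$, which we use as well. Their sample size was improved in \cite{BBKEM} by an online game on the simplex. Recent work gives fast non-private algorithms \cite{Zou,KST}. Zou \cite{Zou} works with weighted medians, and our test functions are built from weighted quantiles.

Gopi et al.\ \cite{Gopi} introduced the locally private problem. Building on \cite{DR}, they proved that order $k/(\alpha\tau)^2$ individuals are necessary, and they obtained the factor $27$ with an extra factor $\log k\log\log k$ in the sample size. Pour, Ashtiani and Asoodeh \cite{PAA} obtained the factor $9$ with $O(k\log^2(1/\gamma)/(\alpha\tau)^2)$ individuals. To our knowledge this was the best factor at a sample size linear in $k$. Privatising the $k-1$ adaptive comparisons of Mahalanabis and \v{S}tefankovi\v{c} \cite{MS} one at a time gives the factor $3$, but the union bound costs a factor $\log k$. Without interaction, Kamath et al.\ \cite{KPRW} obtained the factor $13$ with about $k^{3/2}$ individuals, and \cite{Gopi} gives a lower bound of order $k\log k$. Structured univariate classes are treated in \cite{AAS}. We know of no earlier locally private result for a factor below $3$.

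Our approach comes from the work of Dubois, Berrett and Butucea \cite{DBB} on goodness-of-fit testing, which develops ideas of \cite{BRS,LLL}. Their interactive mechanism turns the published data into a bounded function, and later individuals each release one bit whose mean is that function of their observation. Their non-interactive lower bound attaches to the mechanism an operator whose trace is limited by privacy, and hides the alternatives in directions where this operator is small. We carry both ideas over to hypothesis selection.

To iterate the first idea, we cast the problem as approachability of a convex set \cite{Bla} and use three tools from adversarial bandits: the square-root regulariser \cite{AB}, its combination with the entropy \cite{ZS}, and implicit exploration \cite{Neu}. To apply the second, we place functions of high degree on hidden coordinates, as in the pattern matrix method \cite{She}. Other problems for which interaction saves a superpolynomial factor appear in \cite{KLNRS,DF}.

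\subsection*{Organization of the paper}

Section~\ref{sec:pb} defines the minimax problem and states three lemmas used throughout. Section~\ref{sec:ni} treats non-interactive mechanisms and Section~\ref{sec:int} interactive ones. Section~\ref{sec:ex} compares the results and gives two applications. Proofs not given in the text are in the appendices.

\section{Problem statement}\label{sec:pb}

A dictionary consists of a $\sigma$-finite measure space $(\Xc,\mu)$ and $k\ge2$ probability densities $f_1,\dots,f_k$ on it. The observations $X_1,\dots,X_n$ are i.i.d.\ with an unknown density $f$. We put
$$
d_j=\|f_j-f\|_1,\qquad d_*=\min_j d_j .
$$
Fix $\alpha\in(0,1]$. Individual $i$ publishes $Z_i\sim Q_i(\cdot\mid X_i,Z_1,\dots,Z_{i-1})$, where
$$
Q_i(\cdot\mid x,z_1,\dots,z_{i-1})\le e^\alpha\, Q_i(\cdot\mid x',z_1,\dots,z_{i-1})\quad\text{for all }x,x',z_1,\dots,z_{i-1}.
$$
Let $\mathcal Q_\alpha$ be the class of these sequentially interactive mechanisms, and $\mathcal Q^\NI_\alpha$ the subclass in which no $Q_i$ depends on earlier outputs. A mechanism has $T$ rounds if the individuals form $T$ groups and each kernel depends only on the outputs of earlier groups. An estimator is a density $\hat f$ computed from $Z_1,\dots,Z_n$. The minimax excess risk at factor $A\ge2$ is
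$$
\Ec_{n,\alpha}(k,A)=\sup_{\text{dictionaries}}\ \inf_{Q\in\mathcal Q_\alpha}\ \inf_{\hat f}\ \sup_f\ \big\{\E\|\hat f-f\|_1-A\,d_*\big\}.
$$
Replacing $\mathcal Q_\alpha$ by $\mathcal Q_\alpha^\NI$ defines $\Ec^\NI_{n,\alpha}(k,A)$. Both quantities are nonincreasing in $A$.

\medskip\noindent\textbf{Notation.}
We write $[k]=\{1,\dots,k\}$, $I(\cdot)$ for indicators, and $W$ for the probability simplex in $\R^k$. We set $\sgn0=0$. The letters $c$ and $C$ denote positive absolute constants, unless a dependence is shown. Let $c_\alpha=(e^\alpha+1)/(e^\alpha-1)$, so that $1\le c_\alpha\le3/\alpha$. For $\varphi:\Xc\to[-1,1]$, the \emph{$\varphi$-response} of an individual holding $X$ is the variable $Y$ with
\begin{equation}\label{eq:rr}
\Pb(Y=\pm c_\alpha\mid X)=\frac12\Big(1\pm\frac{\varphi(X)}{c_\alpha}\Big).
\end{equation}
It satisfies $\E[Y\mid X]=\varphi(X)$. Both probabilities lie between $1/(1+e^\alpha)$ and $e^\alpha/(1+e^\alpha)$, so this channel is $\alpha$-private.

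\medskip
Both of our procedures first compute a vector $z$ of approximate lower bounds on the distances $d_j$. They then look for a density within about $z_j$ of every $f_j$. For $w\in W$ and $z\in\R^k$, define
$$
M(w)=\inf_{g\text{ density}}\sum_jw_j\|g-f_j\|_1,\qquad \Gamma(z)=\max_{w\in W}\{M(w)-\langle w,z\rangle\}.
$$
The function $M$ is concave and Lipschitz, and $\Gamma$ is convex. Neither depends on $f$. The first lemma is a form of the duality used in \cite{BKM}.

\begin{lemma}\label{lem:dual}
For each $z\in\R^k$ there is a density $g_z$ such that $\|g_z-f_j\|_1\le z_j+\Gamma(z)+1/n$ for all $j$.
\end{lemma}

We next define the test functions. For $x\in\Xc$, list the indices in decreasing order of $f_j(x)$, breaking ties by index, and write $i\succ_xj$ if $i$ comes before $j$. Let $w\in W$ have positive entries. Divide $[0,1)$, in this order, into half-open intervals $I_j(x)$ of lengths $w_j$. Put $F_x(v)=f_j(x)$ for $v\in I_j(x)$. For measurable $P:[0,1]\to[-1,1]$, let
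$$
m_w(v)=\int F_x(v)\,d\mu(x)-1,\qquad \varphi_j^{w,P}(x)=\frac1{w_j}\int_{I_j(x)}P(v)\,dv\ \in[-1,1].
$$

\begin{lemma}\label{lem:quant}
The function $m_w$ is bounded and nonincreasing, $\int_0^1m_w=0$, and $\int_0^1|m_w|=M(w)$. For every density $g$,
\begin{equation}\label{eq:ident}
\sum_jw_j\int\varphi_j^{w,P}\,(f_j-g)\,d\mu=\int_0^1P\,m_w .
\end{equation}
\end{lemma}

The lower bounds rely on the following version of the operator bound in \cite{DBB}.

\begin{lemma}\label{lem:op}
Let $\Xc$ be finite, $\mu$ the uniform probability, and $Q$ an $\alpha$-private kernel. Write $Qf$ for the law of the output when the input has density $f$. There is a positive semidefinite operator $K$ on $L_2(\mu)$ with $\tr K\le9\alpha^2$ such that
$$
\KL(Qf\,\|\,Qg)\le\langle f-g,K(f-g)\rangle\quad\text{for all densities }f,g.
$$
\end{lemma}

\section{Non-interactive Privacy Mechanisms}\label{sec:ni}

We first give a procedure with factor $2+\varepsilon$. We then show that the power of $k$ in its sample size is nearly the smallest possible.

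\subsection{Upper bound in the non-interactive scenario}

The best choice in \eqref{eq:ident} is $P=\sgn m_w$. The corresponding test functions depend on $w$, and the relevant $w$ is not known in advance. When $P$ is a polynomial, however, they all lie in one space of moderate dimension. The next lemma bounds the cost of this restriction.

\begin{lemma}\label{lem:poly}
There is an absolute constant $C_0\ge1$ with the following property. For every integer $J\ge1$ and every bounded nonincreasing $m$ on $[0,1]$ with $\int m=0$, some polynomial $P$ of degree at most $J$ satisfies $|P|\le1$ on $[0,1]$ and
$$
\int_0^1Pm\ge\Big(1-\frac{C_0}J\Big)\int_0^1|m| .
$$
\end{lemma}

Let $\varepsilon\in(0,1]$ and $J=\lceil2C_0/\varepsilon\rceil$. For $j\in[k]$ and $S\subset[k]\setminus\{j\}$ with $1\le|S|\le J$, put
$$
E_{j,S}=\{x:\ i\succ_xj\text{ for all }i\in S\}.
$$
There are $N\le k^{J+1}$ such pairs $(j,S)$. If $n<N$, return $f_1$. Otherwise proceed as follows.
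\begin{enumerate}
\item Assign $\lfloor n/N\rfloor$ individuals to each pair. They publish their $I(\cdot\in E_{j,S})$-responses, whose average is denoted by $\hat p_{j,S}$.
\item Take a density $\tilde f$ that minimises $\max_{j,S}|\int_{E_{j,S}}\tilde f-\hat p_{j,S}|$ to within $1/n$.
\item Let $z_j=\sup_{w,P}\int\varphi_j^{w,P}(f_j-\tilde f)$. The supremum is over positive $w\in W$ and polynomials $P$ of degree at most $J$ bounded by $1$ on $[0,1]$.
\item Return $\hat f=g_{(1+\varepsilon)z}$.
\end{enumerate}
Each individual uses the channel \eqref{eq:rr} with a fixed function, so the mechanism belongs to $\mathcal Q_\alpha^\NI$.

\begin{theorem}\label{th:niup}
For all $\varepsilon\in(0,1]$, $k\ge2$ and $n\ge1$, this procedure gives
$$
\Ec^\NI_{n,\alpha}(k,2+\varepsilon)\le\sqrt{\frac{k^{C/\varepsilon}}{n\alpha^2}} .
$$
\end{theorem}

The lemma and the theorem are proved in Appendix~\ref{app:ni}.

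\subsection{Lower bound in the non-interactive scenario}

\begin{theorem}\label{th:nilow}
There are absolute constants $c,\varepsilon_0>0$ such that the following holds. Suppose that either
\begin{enumerate}
\item[(i)] $2\le A<3$ and $D=3$, or
\item[(ii)] $A=2+\varepsilon$ with $0<\varepsilon\le\varepsilon_0$, and $D=c/\big(\varepsilon\sqrt{\log(1/\varepsilon)}\big)$.
\end{enumerate}
Then there are $c(A)>0$ and $k_0(A)$ such that, for all $k\ge k_0(A)$ and $n\ge1$,
\begin{equation}\label{eq:nilow}
\Ec^\NI_{n,\alpha}(k,A)\ge c(A)\min\Big\{1,\sqrt{\frac{k^D}{n\alpha^2}}\Big\}.
\end{equation}
The bound still holds if the individuals share a public random seed.
\end{theorem}

\noindent\textbf{Discussion of the bounds.}
The two theorems place the power of $k$ needed for the factor $2+\varepsilon$ between $c/(\varepsilon\sqrt{\log(1/\varepsilon)})$ and $C/\varepsilon$. By monotonicity in $A$, the quantity $\Ec^\NI_{n,\alpha}(k,2)$ stays bounded away from zero as $k\to\infty$ whenever $n\alpha^2$ grows polynomially in $k$. Since the loss is at most $2$, a guarantee \eqref{eq:oracle} that holds with probability $1-\gamma$ gives an excess risk of at most $\tau+2\gamma$. The theorem therefore also applies to such guarantees when $\tau$ and $\gamma$ are small.

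\medskip
The construction uses functions on the cube $\{-1,1\}^s$ with the uniform measure. Degrees and coefficients refer to the orthonormal basis $\chi_U(x)=\prod_{i\in U}x_i$. Let
$$
\rho_s=1-\frac1s\,\E|x_1+\dots+x_s| .
$$
Call $(r_1,\dots,r_s)$ a \emph{$D$-matching family} if each $r_j$ has mean zero and the $s$ functions $x_j+r_j$ have the same coefficients in all degrees below $D$. No function is at average $L_1$ distance less than $\rho_s$ from $x_1,\dots,x_s$. The next lemma says that perturbations of smaller norm can nevertheless make these functions agree in low degrees.

\begin{lemma}\label{lem:match}
(i) For every $s\ge3$ there is a $3$-matching family with $\|r_j\|_1=1/2$ for all $j$.

(ii) For every large enough even $s$ and $D=\lfloor\frac14\sqrt{s\log s}\rfloor$, there is a $D$-matching family with
$$
\max_j\|r_j\|_1\le\rho_s-\frac1{30\sqrt s\,\log s} .
$$
\end{lemma}

Its proof is in Appendix~\ref{app:match}.

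\begin{proof}[Proof of Theorem~\ref{th:nilow}]
It is enough to prove \eqref{eq:nilow} whenever there is a $D$-matching family for which $\eta=\max_j\|r_j\|_1$ satisfies
\begin{equation}\label{eq:cond}
(A-1)\eta<\rho_s .
\end{equation}
Indeed, in case (i) this holds for large $s$, because $\rho_s\ge1-s^{-1/2}$. In case (ii), take the largest even $s$ with $31\sqrt s\log s\le1/\varepsilon$. Then $(1+\varepsilon)\eta\le\eta+\varepsilon<\rho_s$, and the degree in Lemma~\ref{lem:match}(ii) is of order $1/(\varepsilon\sqrt{\log(1/\varepsilon)})$.

Assume \eqref{eq:cond}, which implies $\eta\le1$. Fix an integer $V\ge3$ such that
$$
\delta:=(1-2/V)\rho_s-(A-1)\eta>0 .
$$
Write $x_j+r_j=h_0+h_j$, where $h_0$ is the common part of degree below $D$ and $h_j$ has only terms of degree at least $D$. Note that $h_0$ has mean zero.

\smallskip\noindent\emph{The alternatives.}
Let $k\ge s$ and $N=\lfloor k/s\rfloor$. Take $\Xc=\{-1,1\}^k\times[V]^{N^D}$ with the uniform probability $\mu$, and denote its points by $(x,y)$. The dictionary is $f_i=1+\theta x_i$, $i\in[k]$, where $\theta>0$ is chosen below.

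Fix $s$ disjoint blocks of size $N$ in $[k]$. Let $\sigma=(\sigma_1,\dots,\sigma_s)$ pick one index from each block, and write $x_\sigma=(x_{\sigma_1},\dots,x_{\sigma_s})$. For $\nu=(\sigma,t,j,b)$ with $t\in[N^D]$, $j\in[s]$ and $b\in[V]$, define
$$
p_\nu=f_{\sigma_j}+\theta\,V I(y_t=b)\,r_j(x_\sigma),\qquad \bar p_\sigma=1+\theta h_0(x_\sigma).
$$
All these functions are densities if $\theta\le\theta_0$, for some $\theta_0>0$ that depends only on the family and on $V$. We have $\|p_\nu-f_{\sigma_j}\|_1=\theta\|r_j\|_1$ and $\|p_\nu-1\|_1\le2\theta$. Let $\nu$ be uniformly distributed.

\smallskip\noindent\emph{No density is good for all alternatives.}
For a density $g$, put
$$
e_\nu(g)=\min\{\|g-p_\nu\|_1,6\theta\}-A\theta\|r_j\|_1 .
$$
This is a lower bound on $\|g-f\|_1-Ad_*$ when $f=p_\nu$. We claim that, for fixed $\sigma$, $t$ and $g$,
\begin{equation}\label{eq:avg}
\E_{j,b}\,e_\nu(g)\ge\delta\theta .
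\end{equation}
If one of the distances $\|g-p_\nu\|_1$ exceeds $6\theta$, then all of them exceed $2\theta\ge(\rho_s+\eta)\theta$, and \eqref{eq:avg} follows. Otherwise the minimum in $e_\nu$ is always its first term. Splitting the integral according to whether $y_t=b$ gives
$$
\|g-p_\nu\|_1\ge\|g-f_{\sigma_j}\|_1+\theta\|r_j\|_1-2\int_{\{y_t=b\}}|g-f_{\sigma_j}|\,d\mu .
$$
The average of the last term over $b$ is $(2/V)\|g-f_{\sigma_j}\|_1$. For any real $u$ we have $\frac1s\sum_j|u-x_{\sigma_j}|\ge1-\frac1s|\sum_jx_{\sigma_j}|$. Hence $\E_j\|g-f_{\sigma_j}\|_1\ge\theta\rho_s$, and \eqref{eq:avg} follows.

\smallskip\noindent\emph{The mechanism does not distinguish the alternatives.}
We have
$$
p_\nu-\bar p_\sigma=\theta h_j(x_\sigma)+\theta\,\big(VI(y_t=b)-1\big)\,r_j(x_\sigma).
$$
Let $\psi$ have norm one in $L_2(\mu)$. A fixed set $U\subset[k]$ is contained in $\{\sigma_1,\dots,\sigma_s\}$ with probability at most $N^{-|U|}$. By the Cauchy--Schwarz and Bessel inequalities,
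$$
\E_\sigma\langle\psi,h_j(x_\sigma)\rangle^2\le\|h_j\|_2^2\sum_{|U|\ge D}N^{-|U|}\langle\psi,\chi_U\rangle^2\le\|h_j\|_2^2\,N^{-D}.
$$
For fixed $\sigma,j,b$, the $N^D$ functions $(VI(y_t=b)-1)r_j(x_\sigma)$ are orthogonal, with squared norms at most $V\|r_j\|_2^2$. Therefore
$$
\E_\nu\langle\psi,p_\nu-\bar p_\sigma\rangle^2\le H\theta^2N^{-D},\qquad H=2\max_j\big(\|h_j\|_2^2+V\|r_j\|_2^2\big).
$$
Fix a non-interactive mechanism. Let $P_\nu$ and $\bar P_\sigma$ be the laws of $(Z_1,\dots,Z_n)$ under $p_\nu$ and $\bar p_\sigma$. Let $K$ be the sum of the $n$ operators given by Lemma~\ref{lem:op}. It does not depend on $\nu$, and $\tr K\le9n\alpha^2$. Applying the last display to the eigenfunctions of $K$ yields
$$
\E_\nu\KL(P_\nu\,\|\,\bar P_\sigma)\le\E_\nu\langle p_\nu-\bar p_\sigma,K(p_\nu-\bar p_\sigma)\rangle\le9H\,n\alpha^2\theta^2N^{-D}.
$$
Choose $\theta=\min\{\theta_0,\ \delta\sqrt{N^D/(648Hn\alpha^2)}\}$. Pinsker's and Jensen's inequalities give $\E_\nu\mathrm{TV}(P_\nu,\bar P_\sigma)\le\delta/12$.

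The function $e_\nu$ takes its values in an interval of length $6\theta$, and $\bar P_\sigma$ does not depend on $(j,b)$. By \eqref{eq:avg}, every estimator satisfies
$$
\E_\nu\E_{P_\nu}e_\nu(\hat f)\ge\E_\nu\E_{\bar P_\sigma}e_\nu(\hat f)-6\theta\cdot\frac\delta{12}\ge\frac{\delta\theta}2 .
$$
Since $N\ge k/(2s)$, this proves \eqref{eq:nilow}. The prior does not depend on the mechanism, so the argument applies conditionally on a public seed.
\end{proof}

\section{Interactive Privacy Mechanisms}\label{sec:int}

With interaction, the weights $w$ can be chosen from the published data. We can then use the exact test functions $\varphi_j^w:=\varphi_j^{w,\sgn m_w}$. By Lemma~\ref{lem:quant}, they satisfy
\begin{equation}\label{eq:two}
\int\varphi_j^w(f_j-f)\le d_j\quad\text{for all }j,\qquad\sum_jw_j\int\varphi_j^w(f_j-f)=M(w).
\end{equation}

\subsection{Upper bound in the interactive scenario}

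The individuals answer in $T$ rounds of size $B=\lceil k/\log k\rceil$. We assume that $n=TB$; the proof of Theorem~\ref{th:intup} covers other values of $n$. Put
$$
\beta=\frac1{\sqrt{kn}},\qquad\Lambda=\sqrt{\frac{nB}{\log k}},\qquad \widetilde M(w)=\frac12+\frac{M(w)}{4c_\alpha},\qquad
\Psi(w)=-2\sqrt n\sum_j\sqrt{w_j}+\Lambda\sum_jw_j\log w_j .
$$
Starting from $L_0=0\in\R^k$, round $t=1,\dots,T$ has three steps.
\begin{enumerate}
\item Compute
$$
w_t=\arg\min_{w\in W}\big\{\langle w,L_{t-1}\rangle-tB\,\widetilde M(w)+\Psi(w)\big\}.
$$
The objective is strictly convex, and $\Psi$ has infinite slope at the boundary while the other terms are Lipschitz. Thus $w_t$ is unique and has positive entries.
\item Each individual $i$ of the round draws an index $U_i\sim w_t$, independently of her observation. She publishes $Z_i=(U_i,Y_i)$, where $Y_i$ is her $\varphi_{U_i}^{w_t}$-response.
\item For these individuals, set
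$$
\ell_i=\frac12+\frac{\int\varphi_{U_i}^{w_t}f_{U_i}-Y_i}{4c_\alpha}\in[0,1],\qquad\hat\ell_{ij}=\frac{\ell_i\,I(U_i=j)}{w_{tj}+\beta}.
$$
Let $G_{tj}=\sum_i\hat\ell_{ij}$, the sum being over the round, and let $L_t=L_{t-1}+G_t$.
\end{enumerate}
After the last round, define
$$
z_j=4c_\alpha\Big(\frac{L_{Tj}}n-\frac12\Big),\qquad\hat f=g_z,\qquad\hat\jmath\in\arg\min_j\|\hat f-f_j\|_1 .
$$
Given the earlier outputs, $U_i$ is independent of $X_i$ and $Y_i$ comes from the channel \eqref{eq:rr}. The mechanism therefore belongs to $\mathcal Q_\alpha$.

\begin{proposition}\label{prop:z}
Let $\tau_0=4c_\alpha\sqrt{k/n}$. For every density $f$, the following hold.
\begin{enumerate}
\item[1.] $\Pb(z_j>d_j+u\tau_0)\le e^{-u}$ for every $j\in[k]$ and $u>0$.
\item[2.] $\E\,\Gamma(z)_+\le7\tau_0$.
\end{enumerate}
\end{proposition}

Part 2 controls all the candidates at once, and part 1 is needed only for the best one. No union bound is involved, which is why $\log k$ does not appear in the sample size.

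For guarantees of confidence $1-\gamma$, we run $R=\lceil4\log(2/\gamma)\rceil$ copies of the mechanism in parallel, on disjoint groups of equal size. We keep the $\lceil R/2\rceil$ vectors $z$ with the smallest values of $\Gamma$, and define $\hat f$ and $\hat\jmath$ from their average.

\begin{theorem}\label{th:intup}
For every dictionary, every $n\ge1$, every density $f$ and every $j\in[k]$, the single-copy procedure satisfies
\begin{equation}\label{eq:main}
\E\|\hat f-f_j\|_1\le d_j+C\sqrt{\frac k{n\alpha^2}} .
\end{equation}
Consequently,
$$
\E\|\hat f-f\|_1\le2d_*+C\sqrt{\frac k{n\alpha^2}},\qquad\E\|f_{\hat\jmath}-f\|_1\le3d_*+2C\sqrt{\frac k{n\alpha^2}} .
$$
For $\gamma\in(0,1/2)$, the procedure with $R$ copies satisfies, with probability at least $1-\gamma$,
$$
\|\hat f-f\|_1\le2d_*+C\sqrt{\frac{k\log(1/\gamma)}{n\alpha^2}},\qquad\|f_{\hat\jmath}-f\|_1\le3d_*+2C\sqrt{\frac{k\log(1/\gamma)}{n\alpha^2}} .
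$$
\end{theorem}

Both results are proved in Appendix~\ref{app:int}. For a target remainder $\tau$, each copy uses $O(k/(\alpha\tau)^2)$ individuals, and hence $O(\log k/(\alpha\tau)^2)$ rounds.

\subsection{Lower bound in the interactive scenario}

The remainder cannot be improved, even when $f$ belongs to the dictionary. For constant $\gamma$ this is due to \cite{Gopi,DR}. Appendix~\ref{app:intlow} gives a short proof that includes the dependence on $\gamma$.

\begin{theorem}\label{th:intlow}
Let $k\ge2$, $n\ge1$ and $\gamma\in(0,1/8]$. There is a dictionary such that, for every $Q\in\mathcal Q_\alpha$ and every estimator, some $f\in\{f_1,\dots,f_k\}$ satisfies
$$
\Pb\bigg(\|\hat f-f\|_1\ge c\min\Big\{1,\sqrt{\frac{k\log(1/\gamma)}{n\alpha^2}}\Big\}\bigg)\ge\gamma .
$$
\end{theorem}

Taking $\gamma=1/8$ and combining this with Theorem~\ref{th:intup}, we obtain
$$
\Ec_{n,\alpha}(k,A)\asymp\min\Big\{1,\sqrt{\frac k{n\alpha^2}}\Big\}\qquad\text{for every }A\ge2,
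$$
with absolute constants.

\section{Examples}\label{sec:ex}

Table~\ref{tab} collects the sample sizes for several factors. We then give two direct applications of Theorem~\ref{th:intup}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Scenario & Factor & Sample size times $\alpha^2\tau^2$ & Source\\ \hline
Interactive & $27$, proper & $O(k\log k\log\log k)$ & \cite{Gopi}\\
 & $9$, proper & $\Theta(k)$ & \cite{PAA}\\
 & $3$, proper & $\Theta(k)$ & Theorems~\ref{th:intup}, \ref{th:intlow}\\
 & $2$ & $\Theta(k)$ & Theorems~\ref{th:intup}, \ref{th:intlow}\\ \hline
Non-interactive & $13$, proper & $O((k\log k)^{3/2})$ & \cite{KPRW}\\
 & $3$, proper & $O(k^2\log k)$ & \cite{MS,PAA}\\
 & below $3$ & $\Omega(k^3)$ & Theorem~\ref{th:nilow}\\
 & $2+\varepsilon$ & $\Omega\big(k^{c/(\varepsilon\sqrt{\log(1/\varepsilon)})}\big)$ and $O(k^{C/\varepsilon})$ & Theorems~\ref{th:niup}, \ref{th:nilow}\\
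 & $2$ & superpolynomial in $k$ & Theorem~\ref{th:nilow}\\ \hline
\end{tabular}
\caption{Sample sizes for a small remainder $\tau$. Earlier results are quoted at constant confidence, and ours in expectation. Constants may depend on the factor.}\label{tab}
\end{table}

\begin{example}[Aggregation]
Let $f_1,\dots,f_k$ be density estimators computed from the private outputs of a separate group of individuals, for instance with $k$ different bandwidths. Applying Theorem~\ref{th:intup} conditionally on these outputs gives
$$
\E\|\hat f-f\|_1\le2\min_j\E\|f_j-f\|_1+C\sqrt{k/(n\alpha^2)} .
$$
No assumption on $f$ or on the estimators is needed.
\end{example}

\begin{example}[Contamination]
Let $f=(1-\lambda)f_j+\lambda g$, where the index $j$, the proportion $\lambda$ and the density $g$ are all unknown. Then $d_j\le2\lambda$. By \eqref{eq:main}, the uncontaminated density is recovered with error
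$$
\E\|\hat f-f_j\|_1\le2\lambda+C\sqrt{k/(n\alpha^2)} .
$$
\end{example}

\appendix

\section{Proofs of Section~\ref{sec:pb}}

\subsection{Proof of Lemma~\ref{lem:dual}}

Let $\mathcal D$ be the set of $u\in\R^k$ for which some density $g$ satisfies $\|g-f_j\|_1\le u_j$ for all $j$. This set is convex and is stable under increasing coordinates. Put $u_0=z+\Gamma(z)(1,\dots,1)$. It suffices to show that $u_0$ lies in the closure of $\mathcal D$.

If it does not, some $w\ne0$ satisfies $\langle w,u_0\rangle<\inf_{u\in\mathcal D}\langle w,u\rangle$. The stability property forces $w\ge0$, so we may take $w\in W$. The inequality then reads $\langle w,z\rangle+\Gamma(z)<M(w)$, which contradicts the definition of $\Gamma$.\qed

\subsection{Proof of Lemma~\ref{lem:quant}}

Each $F_x$ is nonincreasing and bounded by $\sum_jf_j(x)$, and $\int_0^1F_x=\sum_jw_jf_j(x)$. Hence $m_w$ is bounded and nonincreasing, with integral zero. For every $x$,
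$$
\sum_jw_j\varphi_j^{w,P}(x)=\int_0^1P,\qquad\sum_jw_j\varphi_j^{w,P}(x)f_j(x)=\int_0^1PF_x .
$$
Integrating the first identity against $g\,d\mu$ and the second against $d\mu$ gives \eqref{eq:ident}. With $P=\sgn m_w$, it follows that $\int|m_w|\le\sum_jw_j\|f_j-g\|_1$ for every density $g$. Thus $\int|m_w|\le M(w)$.

For the converse, the subset sums of $w$ divide $[0,1)$ into finitely many intervals, at least two, on which all the $F_x$ are constant. There are two adjacent intervals such that $m_w\ge0$ on the left one and $m_w\le0$ on the right one. Pick $v'$ in the first and $v''$ in the second. Some convex combination $g$ of $x\mapsto F_x(v')$ and $x\mapsto F_x(v'')$ has integral one. For every $x$, the difference $F_x(v)-g(x)$ is nonnegative to the left of the common endpoint and nonpositive to the right of it. Therefore
$$
M(w)\le\sum_jw_j\|f_j-g\|_1=\int_0^1\!\!\int|F_x(v)-g(x)|\,d\mu(x)\,dv=\int_0^1|m_w| .\qed
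$$

\subsection{Proof of Lemma~\ref{lem:op}}

Fix $x_0\in\Xc$. Each $Q(\cdot\mid x)$ has a density $q(\cdot\mid x)$ with respect to $Q(\cdot\mid x_0)$, with values in $[e^{-\alpha},e^\alpha]$. Let $\psi_z=q(z\mid\cdot)-1$, so that $|\psi_z|\le e^\alpha-1$. We bound the Kullback--Leibler divergence by the $\chi^2$ divergence and use $\int(f-g)\,d\mu=0$. This gives
$$
\KL(Qf\,\|\,Qg)\le e^\alpha\int\langle\psi_z,f-g\rangle^2\,Q(dz\mid x_0).
$$
Take $K=e^\alpha\int\psi_z\otimes\psi_z\,Q(dz\mid x_0)$. Its trace is at most $e^\alpha(e^\alpha-1)^2\le9\alpha^2$.\qed

\section{Proofs of Section~\ref{sec:ni}}\label{app:ni}

\subsection{Proof of Lemma~\ref{lem:poly}}

Choose $v_*$ such that $m\ge0$ to its left and $m\le0$ to its right. Replacing $m(v)$ by $-m(1-v)$ if necessary, we may assume that $v_*\le1/2$. Let $\kappa=\frac12\int|m|$. By monotonicity,
$$
m(v)\le\kappa/v\quad(v<v_*),\qquad|m(v)|\le\kappa/(1-v)\quad(v>v_*).
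$$
Let $\Theta$ have the Jackson density on $[-\pi,\pi]$, proportional to $(\sin(r\theta/2)/\sin(\theta/2))^4$ with $r=\lfloor J/2\rfloor+1$. This density is an even trigonometric polynomial of degree at most $J$. It satisfies $\E\Theta^2\le4\sigma^2$, where $\sigma=c_1/J$ and $c_1\ge1$ is an absolute constant \cite[Chapter 7]{DeL}. We take $C_0=69c_1$. If $\sigma>1/8$, then $P=0$ works, so assume that $\sigma\le1/8$.

Put $v_1=v_*+\sigma\le5/8$. For $v=\sin^2(\theta/2)$ with $\theta\in[0,\pi]$, define
$$
H(v)=\Pb\Big(\sin^2\frac{\theta+\Theta}2\ge v_1\Big),\qquad P=1-2H .
$$
As a function of $\theta$, $H$ is an even trigonometric polynomial of degree at most $J$. It is therefore a polynomial of degree at most $J$ in $\cos\theta=1-2v$. Since $|\sin((\theta+\Theta)/2)|$ is within $|\Theta|/2$ of $\sqrt v$, Chebyshev's inequality gives
$$
|H(v)-I(v>v_1)|\le\min\Big\{1,\frac{\sigma^2}{(\sqrt v-\sqrt{v_1})^2}\Big\}.
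$$
Moreover,
$$
\int|m|-\int Pm=2\int_0^{v_*}Hm+2\int_{v_*}^1(1-H)|m| .
$$
For $v<v_1$ we have $H(v)\le4\sigma^2v_1/(v_1-v)^2$. We bound the two integrals on four ranges.
\begin{itemize}
\item For $v\le\min\{v_*,v_1/2\}$, we have $H\le16\sigma^2/v_1\le16\sigma$. This range contributes at most $16\sigma\kappa$.
\item For $v_1/2<v<v_*$, we have $m\le2\kappa/v_1$. This range contributes at most $8\sigma^2\kappa\int_0^{v_*}(v_1-v)^{-2}dv\le8\sigma\kappa$.
\item For $v_*<v\le3/4$, we have $|m|\le4\kappa$. Substituting $v=(\sqrt{v_1}+u)^2$ on $[v_1,1]$ gives $\int_{v_*}^1(1-H)\le\sigma+2\int_0^\infty\min\{1,\sigma^2/u^2\}\,du=5\sigma$. This range contributes at most $20\sigma\kappa$.
\item For $v>3/4$, we have $\sqrt v-\sqrt{v_1}\ge1/14$, so $1-H\le196\sigma^2\le25\sigma$. This range contributes at most $25\sigma\kappa$.
\end{itemize}
Hence $\int|m|-\int Pm\le138\sigma\kappa=(C_0/J)\int|m|$.\qed

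\subsection{Proof of Theorem~\ref{th:niup}}

If $n<N$, the stated bound exceeds $2$ for $C$ large enough. Assume that $n\ge N$, and let $\Xi=\max_{j,S}|\hat p_{j,S}-\int_{E_{j,S}}f|$. By Hoeffding's lemma and the maximal inequality for sub-Gaussian variables,
$$
\E\,\Xi\le2c_\alpha\sqrt{N\log(2N)/n} .
$$
By the choice of $\tilde f$, we have $|\int_{E_{j,S}}(\tilde f-f)|\le2\Xi+1/n$ for every pair $(j,S)$.

Let $P$ have degree at most $J$ and be bounded by $1$ on $[0,1]$. Its expansion in the Chebyshev polynomials $T_r(1-2v)$ has coefficients bounded by $2$. The absolute values of the monomial coefficients of $T_r(1-2v)$ sum to $T_r(3)\le6^r$. Thus $P(v)=\sum_ra_rv^r$ with $\sum_r|a_r|\le6^{J+1}$. Now
$$
\varphi_j^{w,P}(x)=\int_0^1P\Big(uw_j+\sum_{i\ne j}w_i\,I(i\succ_xj)\Big)\,du .
$$
For $r\le J$, the $r$-th power of the argument of $P$ is a nonnegative combination of the constant $1$ and the indicators of the sets $E_{j,S}$, with total weight at most one. Hence $|\int\varphi_j^{w,P}(\tilde f-f)|\le6^{J+1}(2\Xi+1/n)$, and so
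$$
z_j\le d_j+6^{J+1}(2\Xi+1/n)\quad\text{for all }j .
$$
Next, apply Lemma~\ref{lem:poly} to $m_w$, and \eqref{eq:ident} to $g=\tilde f$. This gives $\langle w,z\rangle\ge(1-\varepsilon/2)M(w)$ for positive $w$, and by continuity for all $w\in W$. Since $(1+\varepsilon)(1-\varepsilon/2)\ge1$, we get $\Gamma((1+\varepsilon)z)\le0$. Lemma~\ref{lem:dual}, applied at an index that attains $d_*$, yields
$$
\E\|\hat f-f\|_1\le(2+\varepsilon)d_*+2\cdot6^{J+1}(2\,\E\,\Xi+1/n)+1/n .
$$
The theorem follows because $N\le k^{J+1}$, $J\le3C_0/\varepsilon$ and $k\ge2$.\qed

\subsection{Proof of Lemma~\ref{lem:match}}\label{app:match}

(i) Let $e_j$ be the point with coordinate $j$ equal to $1$ and all others equal to $-1$. Put
$$
r_j=2^{s-2}\big(I(x=-e_j)-I(x=e_j)\big).
$$
Then $\|r_j\|_1=1/2$. The coefficient of $r_j$ on $\chi_U$ is $0$ if $|U|$ is even and $-\frac12\chi_U(e_j)$ if $|U|$ is odd. So the part of $x_j+r_j$ of degree below $3$ is $\frac12\sum_ix_i$ for every $j$.

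\medskip\noindent
(ii) Let $S=x_1+\dots+x_s$ and $a=2\sqrt{(\log s)/s}$, so that $D\le sa/8$. We take $s$ even and large.

\smallskip\noindent\emph{Step 1: $\cos(aS)$ is nearly orthogonal to bounded functions of degree at most $D$.}
Let $G$ be real, of degree at most $D$, with $|G|\le1$. The polynomial $p(u)=\E[G\prod_i(1+ux_i)]$ has degree at most $D$. For $u\in[-1,1]$ it is the mean of $G$ under a product probability, so $|p(u)|\le1$. Bernstein's bound on the growth of polynomials \cite[Chapter 4]{DeL} gives $|p(\mathrm iy)|\le(y+\sqrt{1+y^2})^D\le e^{Dy}$ for $y\ge0$. Since $e^{\mathrm iaS}=\prod_i(\cos a+\mathrm ix_i\sin a)$, we obtain
$$
|\E[G\cos(aS)]|\le(\cos a)^s\,|p(\mathrm i\tan a)|\le e^{-sa^2/2+2Da}\le e^{-sa^2/4}=\frac1s .
$$
By the Hahn--Banach theorem, there is a function $\xi$ on the cube with $\|\xi\|_1\le1/s$ such that $\cos(aS)-\xi$ is orthogonal to every function of degree at most $D$.

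\smallskip\noindent\emph{Step 2: the family.}
Define
$$
r_j=-(x_j-\sgn S)(1-\cos(aS))-x_j\xi .
$$
Then
$$
x_j+r_j=(\sgn S)(1-\cos(aS))+x_j(\cos(aS)-\xi).
$$
The first term is odd and does not depend on $j$. The second is orthogonal to every function of degree below $D$. Thus the family is $D$-matching. Since $\E[\,|x_j-\sgn S|\mid S\,]=1-|S|/s$ and $\E\cos(aS)=(\cos a)^s\ge0$,
\begin{equation}\label{eq:rj}
\|r_j\|_1\le\E\Big[\Big(1-\frac{|S|}s\Big)(1-\cos(aS))\Big]+\frac1s\le\rho_s+\frac{\E[\,|S|\cos(aS)]+1}s .
\end{equation}

\smallskip\noindent\emph{Step 3: the gain.}
Let $\phi(t)=\E\cos(tS)=(\cos t)^s$, which is nonnegative because $s$ is even. Fej\'er's identity $|S|=\frac1\pi\int_0^\pi\frac{1-\cos(St)}{1-\cos t}\,dt$ gives
$$
\E[\,|S|\cos(aS)]=\frac1\pi\int_0^\pi\frac{\phi(a)-\frac12\phi(a+t)-\frac12\phi(a-t)}{1-\cos t}\,dt .
$$
We have $\phi''(t)=s(\cos t)^{s-2}(s\sin^2t-1)$, so $\phi$ is convex on $[a/2,3a/2]$. The integrand is therefore nonpositive for $t\le a/2$.

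On $[a/2,\pi]$, the term $\phi(a)\le s^{-2}$ contributes at most $s^{-2}\cot(a/4)/\pi\le1$, and the other two terms are nonpositive. On the subinterval $[a-s^{-1/2},a]$, we have $\phi(a-t)\ge1-s(a-t)^2/2\ge1/2$ and $1-\cos t\le a^2/2$. Consequently
$$
\E[\,|S|\cos(aS)]\le1-\frac1{2\pi a^2\sqrt s}=1-\frac{\sqrt s}{8\pi\log s} .
$$
Since $8\pi<30$, inserting this in \eqref{eq:rj} proves the claim for large $s$.\qed

\section{Proofs of Section~\ref{sec:int}}\label{app:int}

\subsection{Proof of Proposition~\ref{prop:z}}

Consider an individual $i$ in round $t$, and let $\E_i$ denote expectation given $Z_1,\dots,Z_{i-1}$. Put
$$
\bar\ell_{tj}=\E_i[\ell_i\mid U_i=j]=\frac12+\frac1{4c_\alpha}\int\varphi_j^{w_t}(f_j-f)\ \in[0,1].
$$
By \eqref{eq:two},
\begin{equation}\label{eq:means}
\bar\ell_{tj}\le\frac12+\frac{d_j}{4c_\alpha},\qquad\E_i\ell_i=\sum_jw_{tj}\bar\ell_{tj}=\widetilde M(w_t).
\end{equation}
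We also have $\E_i\hat\ell_{ij}\le1$ and $\E_i\hat\ell_{ij}^2\le1/w_{tj}$.

\medskip\noindent
1. We use the argument of \cite{Neu}. Let $y=\beta\ell_iI(U_i=j)/w_{tj}$. Since $\ell_i\le1$, we have $\beta\hat\ell_{ij}\le y/(1+y)\le\log(1+y)$. Hence
$$
\E_ie^{\beta\hat\ell_{ij}}\le1+\beta\bar\ell_{tj}\le\exp\Big\{\beta\Big(\frac12+\frac{d_j}{4c_\alpha}\Big)\Big\}.
$$
Iterating over the $n$ individuals gives $\E\exp\{\beta n(z_j-d_j)/(4c_\alpha)\}\le1$. Since $4c_\alpha/(\beta n)=\tau_0$, Markov's inequality concludes.

\medskip\noindent
2. Define $\Phi_t(w)=\langle w,L_t\rangle-tB\widetilde M(w)+\Psi(w)$. Then $w_t$ minimises $\Phi_{t-1}-B\widetilde M$, which is the sum of $\Psi$ and a convex function. Since $\Psi$ is differentiable at $w_t$, first-order optimality shows that the value at any $w\in W$ exceeds the minimum by at least the Bregman divergence of $\Psi$. Therefore
\begin{align*}
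\Phi_t(w)\ge{}&\Phi_{t-1}(w_t)-B\widetilde M(w_t)+\langle w_t,G_t\rangle\\
&+\sum_j\Big\{(w_j-w_{tj})G_{tj}+\sqrt n\,\frac{(\sqrt{w_j}-\sqrt{w_{tj}})^2}{\sqrt{w_{tj}}}+\Lambda\Big(w_j\log\frac{w_j}{w_{tj}}-w_j+w_{tj}\Big)\Big\}.
\end{align*}
For $u,g\ge0$ and $v>0$, we have the two inequalities
$$
(u-v)g+\sqrt n\,\frac{(\sqrt u-\sqrt v)^2}{\sqrt v}\ge-\frac{v^{3/2}g^2}{\sqrt n},\qquad(u-v)g+\Lambda\Big(u\log\frac uv-u+v\Big)\ge-\frac{vg^2}{2\Lambda}.
$$
For the first, use $u-v\ge2\sqrt v(\sqrt u-\sqrt v)$ and complete the square. For the second, the minimum is attained at $u=ve^{-g/\Lambda}$, and $e^{-x}\le1-x+x^2/2$ for $x\ge0$.

Apply the first inequality with $g=(G_{tj}-B)_+$ and the second with $g=\min\{G_{tj},B\}$. These two values add up to $G_{tj}$, so
$$
\min_W\Phi_t\ge\min_W\Phi_{t-1}-\big(B\widetilde M(w_t)-\langle w_t,G_t\rangle\big)-\frac{B^2}{2\Lambda}-\frac1{\sqrt n}\sum_jw_{tj}^{3/2}(G_{tj}-B)_+^2 .
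$$
We have $\min_W\Phi_0=-2\sqrt{kn}-\Lambda\log k$. Since $\Psi\le0$, we also have $n\Gamma(z)/(4c_\alpha)\le-\min_W\Phi_T$. Finally, $\sum_jw_{tj}\hat\ell_{ij}=\ell_i-\beta\sum_j\hat\ell_{ij}$. Summing over $t$ and using \eqref{eq:means}, we get
\begin{align*}
\frac{n\,\Gamma(z)_+}{4c_\alpha}\le{}&2\sqrt{kn}+\Big(\Lambda\log k+\frac{nB}{2\Lambda}\Big)+\Big|\sum_{i}(\E_i\ell_i-\ell_i)\Big|\\
&+\beta\sum_{i,j}\hat\ell_{ij}+\frac1{\sqrt n}\sum_{t,j}w_{tj}^{3/2}(G_{tj}-B)_+^2 .
\end{align*}
The second term equals $\frac32\sqrt{nB\log k}\le\frac32\sqrt{2kn}$. The third has expectation at most $\sqrt n/2$, since the increments are orthogonal and have variance at most $1/4$. The fourth has expectation at most $\beta kn=\sqrt{kn}$.

For the last term, condition on the earlier rounds. Then $G_{tj}$ is a sum of $B$ independent variables, with mean at most $B$ and variance at most $B/w_{tj}$. Hence the conditional expectation of $(G_{tj}-B)_+^2$ is at most $B/w_{tj}$. As $\sum_j\sqrt{w_{tj}}\le\sqrt k$, the last term has expectation at most $TB\sqrt{k/n}=\sqrt{kn}$. The five contributions add up to at most $7\sqrt{kn}$.\qed

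\subsection{Proof of Theorem~\ref{th:intup}}

If there are fewer than $B$ individuals per copy, we return $f_1$. The bounds then hold for $C$ large enough, because $B\le2k$ and the loss is at most $2$. Otherwise, we discard at most half of the individuals so that the size of each copy is a multiple of $B$. This affects only the constants.

For a single copy, Lemma~\ref{lem:dual} and Proposition~\ref{prop:z} give
$$
\E\|\hat f-f_j\|_1\le\E z_j+\E\,\Gamma(z)_++1/n\le d_j+8\tau_0+1/n ,
$$
which proves \eqref{eq:main}. If $j$ attains $d_*$, the triangle inequality and the definition of $\hat\jmath$ give
\begin{equation}\label{eq:tri}
\|\hat f-f\|_1\le d_*+\|\hat f-f_j\|_1,\qquad\|f_{\hat\jmath}-f\|_1\le d_*+2\|\hat f-f_j\|_1 .
\end{equation}
The two bounds in expectation follow.

Now consider $R$ copies, with outputs $z^{(1)},\dots,z^{(R)}$. Let $\tau_0$ correspond to the size of one copy, so that $\tau_0\le C\sqrt{kR/(n\alpha^2)}$, and let $j$ attain $d_*$. By Markov's inequality, each copy has $\Gamma(z^{(r)})>56\tau_0$ with probability at most $1/8$. This happens for at least half of the copies with probability at most $2^R8^{-R/2}\le\gamma/2$.

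The variables $(z_j^{(r)}-d_*)_+/\tau_0$ are independent and stochastically dominated by standard exponential variables. Their sum exceeds $2R$ with probability at most $(2/e)^R\le\gamma/2$.

Outside these two events, the average $\bar z$ of the retained vectors satisfies $\bar z_j\le d_*+4\tau_0$. By convexity, it also satisfies $\Gamma(\bar z)\le56\tau_0$. Lemma~\ref{lem:dual} gives $\|\hat f-f_j\|_1\le d_*+60\tau_0+1/n$, and \eqref{eq:tri} concludes.\qed

\subsection{Proof of Theorem~\ref{th:intlow}}\label{app:intlow}

On $\{-1,1\}^k$ with the uniform measure, let $f_1=1$ and $f_j=1+\theta x_j$ for $j\ge2$, where
$$
\theta^2=\min\Big\{1,\frac{k\log(1/(4\gamma))}{18n\alpha^2}\Big\}.
$$
Then $\|f_j-f_1\|_1=\theta$. Let $P_j$ be the law of the outputs under $f_j$. Given the earlier outputs, let $K_i$ be the operator of Lemma~\ref{lem:op} for individual $i$. The functions $x_j$ are orthonormal, so the chain rule gives
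$$
\sum_{j\ge2}\KL(P_1\,\|\,P_j)\le\theta^2\sum_{i=1}^n\E_{P_1}\sum_{j\ge2}\langle x_j,K_ix_j\rangle\le9n\alpha^2\theta^2 .
$$
Hence some $j\ge2$ satisfies $\KL(P_1\|P_j)\le18n\alpha^2\theta^2/k\le\log(1/(4\gamma))$. By the Bretagnolle--Huber inequality,
$$
P_1\big(\|\hat f-f_1\|_1\ge\theta/2\big)+P_j\big(\|\hat f-f_j\|_1\ge\theta/2\big)\ge\tfrac12e^{-\KL(P_1\|P_j)}\ge2\gamma .
$$
One of the two probabilities is at least $\gamma$. Since $\log(1/(4\gamma))\ge\frac13\log(1/\gamma)$ for $\gamma\le1/8$, the theorem follows.\qed

\end{document}
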